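\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Boundary singularities of the \\ complex Monge-Amp\`ere eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\ge 3$ we construct a strongly pseudoconvex domain in $\CC^n$, with real analytic boundary, whose first complex Monge-Amp\`ere eigenfunction is not $C^2$ up to the boundary. This answers a question of Chu-Liu-McCleerey in these dimensions and shows that their $C^{1,1}$ regularity is optimal.
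\end{abstract}

\maketitle

\section{Introduction}

We study the boundary regularity of the first eigenfunction of the complex Monge-Amp\`ere operator. Its real counterpart is smooth up to the boundary, by a theorem of Le-Savin \cite{LS}. Our main result, Theorem \ref{mainthm} below, is that the complex version of their theorem is false in every dimension $n\ge 3$, already at the level of second derivatives.

Let $\Omega\subset\CC^n$ be a smoothly bounded strongly pseudoconvex domain. The eigenvalue problem asks for a constant $\lambda>0$ and a plurisubharmonic function $u$ with
\begin{equation}\label{eigen}
\begin{split}
\det(u_{j\bar k}) = {} & (-\lambda u)^n, \quad \textrm{in } \Omega,\\
u = {} & 0, \quad \textrm{on } \partial\Omega, \qquad \inf_\Omega u=-1.
\end{split}
\end{equation}
Badiane-Zeriahi \cite[Theorem 1.1]{BZ} proved that there is exactly one such pair $(\lambda,u)$, and that $u$ is smooth in $\Omega$ with bounded Laplacian. Chu-Liu-McCleerey \cite[Theorem 1.1]{CLM} improved this to
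$$u\in C^\infty(\Omega)\cap C^{1,1}(\ov\Omega).$$
The right hand side of (\ref{eigen}) vanishes on $\partial\Omega$, so the boundary theory of Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS} for positive right hand sides does not apply. The problem of higher order boundary regularity is raised in \cite[Section 1.4]{CLM}.

\begin{question}\label{mainquestion}
Is the solution of (\ref{eigen}) smooth, or at least $C^2$, up to the boundary?
\end{question}

The corresponding questions on smooth uniformly convex domains in $\mathbb{R}^n$ have positive answers. The real Monge-Amp\`ere eigenfunction of Lions \cite{Li} was shown to be smooth up to the boundary by Hong-Huang-Wang \cite{HHW} for $n=2$. In all dimensions, Savin \cite{Sa} proved that it is $C^2$ up to the boundary and Le-Savin \cite{LS} that it is $C^\infty$. Recently Qiu-Yan \cite{QY} obtained smoothness for the real $k$-Hessian eigenfunctions with $2\le k<n$.

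The complex Monge-Amp\`ere operator behaves differently. Write $u_\nu$ for the outward normal derivative of $u$, regarded as a function on $\partial\Omega$.

\begin{theorem}\label{mainthm}
For every $n\ge3$ there is a bounded strongly pseudoconvex domain $\Omega\subset\CC^n$ with real analytic boundary such that the solution $u$ of \eqref{eigen} does not belong to $C^2(\ov\Omega)$.

More precisely, $\partial\Omega$ contains a sphere of real dimension $2n-3$ at every point of which $u_\nu$ fails to be differentiable.
\end{theorem}

What matters in the proof is that the right hand side vanishes on the boundary to order greater than two. The boundary $C^2$ estimates of \cite{Sa} hold for right hand sides vanishing like any positive power of the distance, and we show that they too have no complex analogue.

\begin{theorem}\label{thmdirichlet}
Let $n\ge2$ and $p>2$. There is a bounded domain $\Omega=\{\rho<0\}\subset\CC^n$, with real analytic strictly plurisubharmonic defining function $\rho$, such that
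\begin{equation}\label{dirichlet}
\det(u_{j\bar k})=|\rho|^p \quad\textrm{in }\Omega,\qquad u=0\quad\textrm{on }\partial\Omega,
\end{equation}
has no plurisubharmonic solution in $C^2(\ov\Omega)$.
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item[(i)] By \cite{CLM}, the function $u_\nu$ in Theorem \ref{mainthm} is Lipschitz. Thus the regularity obtained there cannot be improved when $n\ge3$.
\item[(ii)] Our examples are Hartogs domains $\{|z|^2+e^{\chi(z)}|w|^2<1\}\subset\CC\times\CC^{n-1}$. They are diffeomorphic to the unit ball, and can be taken arbitrarily close to it in the Hausdorff distance.
\item[(iii)] We do not decide Question \ref{mainquestion} for $n=2$, which corresponds to the borderline exponent $p=2$ of our argument. We also make no claim about convex domains.
\item[(iv)] For the \emph{homogeneous} complex Monge-Amp\`ere equation the failure of $C^2$ regularity is well known. See Bedford-Demailly \cite{BD} for pluricomplex Green functions, and Lempert-Vivas \cite{LV} and Darvas-Lempert \cite{DL} for geodesics of K\"ahler metrics. In contrast, the equations above are elliptic throughout $\Omega$ and degenerate only on the boundary, to finite order.
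\item[(v)] The work closest to ours is that of Ross-Witt Nystr\"om \cite{RW1,RW2}. They related the homogeneous equation to the Hele-Shaw flow by a Legendre transform, and showed that a self-tangency of the Hele-Shaw front gives a solution which is not twice differentiable at the boundary. We use this picture, although none of their theorems. The new point is that the singularity survives a positive right hand side which vanishes fast enough.
\end{enumerate}
\end{remark}

Here is the idea of the proof. On a Hartogs domain, a Legendre transform in $\log|w|^2$ turns $u$ into a family of subharmonic functions $v(z,\tau)$ of one complex variable, lying below a fixed obstacle. Where $v$ does not touch the obstacle, it satisfies
\begin{equation}\label{introineq}
0\le\Delta v\le\ve\,|v_\tau|^p\,|v_{\tau\tau}|,
\end{equation}
with $p=n$ for the eigenfunction. If $\ve=0$ this describes a Hele-Shaw flow with time $\tau$. The time at which the front reaches $z$ is, up to a smooth factor, $1/u_\nu$. When two fronts collide at finite speed, this arrival time has a corner.

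For $\ve>0$ the equation is elliptic in space and time together, and the fronts could accelerate so as to round off the corner. However, at distance $r$ from a nondegenerate collision the natural sizes are $v\sim r^3$ and $\tau\sim r^2$. Under this scaling $\ve$ is replaced by $\ve r^{p-2}$. For $p>2$ the right hand side of (\ref{introineq}) therefore becomes weaker at each smaller scale, and we can follow the collision by an iteration. A small and steep modification of the ball provides the first scale.

The paper is arranged as follows. In Section \ref{sectionplane} we carry out the iteration for (\ref{introineq}). In Section \ref{sectiontrans} we derive (\ref{introineq}) from the Monge-Amp\`ere equation. We construct the domains and prove Theorems \ref{mainthm} and \ref{thmdirichlet} in Section \ref{sectionlast}.

\section{Colliding fronts in the plane}\label{sectionplane}

Write $z=x+iy$, let $D_r$ be the open disc $\{|z|<r\}$, and put $D_r^+=D_r\cap\{x>0\}$. We call a function \emph{even} if it is even in $x$ and in $y$ separately. The Laplacian $\Delta=\partial_x^2+\partial_y^2$ always acts in $z$. Fix $p>2$.

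Let $0<\ve\le1/4$ and $R\in\{1,2\}$. We consider even continuous functions $v(z,\tau)$ on $\ov D_R\times[0,1]$ and $q(z)$ on $\ov D_R$ with the following properties.
\begin{enumerate}
\item[(A)] We have $v\le q$. The function $v$ is subharmonic in $z$, and is concave, nonincreasing and $1$-Lipschitz in $\tau$.
\item[(B)] On the subset $\{v<q\}$ of $D_R\times[0,1]$, the function $v$ is $C^2$ and
$$v_\tau<0,\qquad \Delta v\le\ve|v_\tau|^p|v_{\tau\tau}|.$$
\item[(C)] We have $q=0$ on $\{x=0\}$. Moreover $v(0,0)=0$, and $v(0,\tau)<0$ for $\tau>0$.
\end{enumerate}
Condition (C) says that the front reaches the origin at time $\tau=0$. The model for $v(\cdot,0)$ is
$$P(z)=3|x|y^2-|x|^3,$$
which equals $-\re z^3$ for $x\ge0$. This is a homogeneous solution of the thin obstacle problem. For the role of such solutions at singular points of the classical obstacle problem, see Figalli-Serra \cite{FS}. Put
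$$\eta=10^{-4},\qquad \ell=P+K|x|,$$
where $K\in(0,\eta]$ is a fixed constant. Our last condition is
\begin{equation}\tag{D}
P-\eta\le v(\cdot,0)\le\ell+\ve,\qquad q\ge\min\big(x^2/\ve,\ \ell-\ve|x|\big),\qquad\textrm{on }\ov D_1.
\end{equation}

We measure the coefficient of $|x|$ in an even function $f$ at scale $r$ by
$$\beta_r(f)=\frac{2}{\pi r}\int_{-\pi/2}^{\pi/2}f(re^{i\vartheta})\cos\vartheta\,d\vartheta.$$
This is a positive linear functional, with $|\beta_r(f)|\le\frac{4}{\pi r}\sup|f|$. It satisfies $\beta_r(x)=1$ and $\beta_r(\re z^j)=0$ for odd $j\ge3$.

The goal of this section is the following statement, which expresses that the fronts collide at finite speed.

\begin{theorem}\label{thmplane}
There is $\ve_0\in(0,K/3]$, depending only on $p$ and $K$, with the following property. If \emph{(A)--(D)} hold with $R=1$ and $\ve\le\ve_0$, then there are positive sequences $r_k\to0$, $h_k\to0$ and a constant $S$ such that
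\begin{equation}\label{finitespeed}
\beta_{r_k}(v(\cdot,0))=o(r_k),\qquad \beta_{r_k}(v(\cdot,0))-\beta_{r_k}(v(\cdot,h_k))\le Sh_k.
\end{equation}
\end{theorem}

We start with a comparison principle, in which the effect of the right hand side of (B) is only a short delay in time. Part (iii) is a version of the usual nondegeneracy argument for the obstacle problem (cf. \cite{Ca}).

\begin{lemma}\label{lemmacomp}
Assume \emph{(A)}, \emph{(B)} and \emph{(C)}. Let $\mathcal O\subset D_R$ be open, $\psi\in C(\ov{\mathcal O})$, $\gamma>0$ and $0\le\tau_1<\tau_2\le1$.
\begin{enumerate}
\item[(i)] Suppose that $\Delta\psi\ge\gamma$ in the sense of distributions and $\psi\le q$ in $\mathcal O$, and that $\psi\le v(\cdot,\tau_2)$ on $\partial\mathcal O$. If $\gamma(\tau_2-\tau_1)>2\ve$, then $\psi\le v(\cdot,\tau_1)$ in $\mathcal O$.
\item[(ii)] Let $0\le\tau\le1/2$ and $\alpha\ge0$. Suppose that $\psi$ is subharmonic with $\psi\le q+\alpha$ in $\mathcal O$, and that $\psi\le v(\cdot,\tau)+\alpha$ on $\partial\mathcal O$. Then $\psi\le v(\cdot,\tau)+\alpha+5\sqrt\ve$ in $\mathcal O$.
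\item[(iii)] Suppose that on a disc $\{|z-iy_0|\le r\}\subset D_R$ we have
$$q\ge2\gamma x^2,\qquad v(\cdot,\tau_2)\ge\gamma(3x^2-r^2).$$
If $\gamma(\tau_2-\tau_1)>\ve$, then $v(iy_0,\tau_1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it is enough to show that
$$\Phi(z,\tau)=v(z,\tau)-\psi(z)+\frac{(\tau-\tau_1)^2}{\tau_2-\tau_1}$$
is nonnegative on $\ov{\mathcal O}\times[\tau_1,\tau_2]$. Suppose it has a negative minimum at $(z_0,\tau_0)$. Since $v$ is nonincreasing in $\tau$, the point $z_0$ is not on $\partial\mathcal O$. Also $v<\psi\le q$ at $(z_0,\tau_0)$, so (B) applies nearby. We cannot have $\tau_0=\tau_1$, where $\Phi_\tau=v_\tau<0$. Nor can we have $\tau_0=\tau_2$, where $\Phi_\tau=v_\tau+2>0$. Hence $\Phi_{\tau\tau}\ge0$ at the minimum. As $v_{\tau\tau}\le0$ and $|v_\tau|\le1$, we obtain there
$$\Delta v\le\ve|v_{\tau\tau}|\le\frac{2\ve}{\tau_2-\tau_1}<\gamma.$$
Thus $\Phi(\cdot,\tau_0)$ is strictly superharmonic near $z_0$, which is impossible at a minimum.

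For (ii), apply (i) to $\psi-\alpha-\sqrt\ve\,(5-|z|^2)$ with $\gamma=4\sqrt\ve$, $\tau_1=\tau$ and $\tau_2=\tau+\sqrt\ve$. The boundary inequality holds because $5-|z|^2\ge1$ and $v(\cdot,\tau_2)\ge v(\cdot,\tau)-\sqrt\ve$.

For (iii), apply (i) on the given disc to $\gamma(2x^2-(y-y_0)^2)$. This function has Laplacian $2\gamma$ and equals $\gamma(3x^2-r^2)$ on the boundary circle. We get $0\le v(iy_0,\tau_1)\le q(iy_0)=0$.
\end{proof}

For the rest of this section $R=1$, and $C$ denotes a constant depending only on $p$. Define
$$\sigma=\frac{p-2}{5(p+6)},\qquad\mu=\frac{3+\sigma}{2+\sigma},$$
so that
\begin{equation}\label{exponents}
0<4\sigma<1,\qquad p-2-\sigma(p+2)>4\sigma,\qquad 1<\mu<3/2.
\end{equation}
We associate to $v$ the quantities
$$b(\tau)=\beta_{1/2}(v(\cdot,\tau)),\qquad s=\frac{b(0)-b(\eta)}{\eta}.$$
By (A), the function $b$ is concave and nonincreasing, and
\begin{equation}\label{chord}
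0\le s\le3,\qquad 0\le b(0)-b(\tau)\le s\tau,\quad\textrm{for }0\le\tau\le\eta.
\end{equation}

Next we approximate $v$ by functions which are harmonic off the axis $\{x=0\}$.

\begin{lemma}\label{lemmaharmonic}
Assume \emph{(A)--(D)}, with $\ve$ sufficiently small depending on $p$ and $K$. For each $\tau\in[0,\eta]$ there is an even continuous function $H^\tau$ on $\ov D_{1/2}$ such that the following hold.
\begin{enumerate}
\item[(i)] We have $\beta_r(H^\tau)=b(\tau)$ for $0<r\le1/2$. There are constants $\kappa(\tau)\in[1/2,3/2]$, with $|\kappa(\tau)-\kappa(0)|\le16\tau$, such that
$$\big|H^\tau-b(\tau)|x|-\kappa(\tau)P\big|\le|x||z|^4,\quad\textrm{on }\ov D_{1/4}.$$
\item[(ii)] On $\ov D_{1/2}$ we have $0\le H^\tau-v(\cdot,\tau)\le C\big((s\tau)^\mu+\sqrt\ve\big)$.
\item[(iii)] We have $0\le b(0)\le C\ve^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\ve<K/12$. We claim first that
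\begin{equation}\label{slits}
v(iy_0,\tau)=0,\quad\textrm{for }1/4\le|y_0|\le1/2,\ \ 0\le\tau\le\eta.
\end{equation}
On the disc $\{|z-iy_0|\le1/8\}$ we have $P\ge|x|/32\ge x^2/4$. By (A) and (D), on this disc
$$q\ge\frac{x^2}{4},\qquad v(\cdot,2\eta)\ge P-3\eta\ge\frac1{12}\Big(3x^2-\frac1{64}\Big).$$
Lemma \ref{lemmacomp}(iii) with $\gamma=1/12$ gives $v(iy_0,\eta)=0$, and (\ref{slits}) follows by monotonicity in $\tau$.

Let $H^\tau$ be the harmonic function on $D_{1/2}^+$ which equals $v(\cdot,\tau)$ on the circular arc and vanishes on the diameter. These boundary values are continuous by (\ref{slits}). Extend $H^\tau$ evenly. Since $v\le q=0$ on the diameter, the maximum principle together with (A) and (D) gives
\begin{equation}\label{Hbounds}
v(\cdot,\tau)\le H^\tau\le\ell+\ve,\qquad|H^\tau-P|\le2\eta,\qquad|H^\tau-H^0|\le\tau.
\end{equation}
By odd reflection and evenness in $y$, on $D_{1/2}^+$ we can write
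$$H^\tau-P=\sum_{j\textrm{ odd}}c_j(\tau)\re z^j,\qquad|c_j(\tau)|\le2^{j+2}\eta,\qquad|c_j(\tau)-c_j(0)|\le2^{j+1}\tau.$$
Then $\beta_r(H^\tau)=c_1(\tau)$ for $0<r\le1/2$, and taking $r=1/2$ shows that $c_1(\tau)=b(\tau)$. Put $\kappa(\tau)=1-c_3(\tau)$. For odd $j$ we have $|\re z^j|\le j|x||z|^{j-1}$, so on $\ov D_{1/4}$ the terms with $j\ge5$ contribute at most
$$128\,\eta\,|x||z|^4\sum_{k\ge0}(5+2k)4^{-k}\le|x||z|^4.$$
This proves (i).

By (C) and (\ref{Hbounds}), the mean of $H^0$ over $\partial D_r$ is at least $v(0,0)=0$. This mean equals $\frac2\pi b(0)r+O(r^3)$, and hence $b(0)\ge0$.

We turn to the upper bound in (ii). Put $m=s\tau\le3\eta$, so that $b(\tau)\ge-m$ by (\ref{chord}). The Laplacian of $H^\tau$ is the measure $2\,\partial_xH^\tau(0^+,y)\,dy$ on the axis, and by (i),
$$\partial_xH^\tau(0^+,y)\ge b(\tau)+\tfrac32y^2-y^4\ge y^2-m,\quad\textrm{for }|y|\le1/4.$$
We cancel the negative part using the potential
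$$N(z)=\frac m\pi\int_{-\sqrt m}^{\sqrt m}\log|z-iy'|\,dy',$$
whose Laplacian is $2m\,dy$ on the segment $\{iy:|y|\le\sqrt m\}$. Since $\mu<3/2$, we have $-Cm^\mu\le N\le0$ on $\ov D_{1/2}$. The function $\psi=H^\tau+N$ is subharmonic on the slit disc
$$\mathcal O=D_{1/2}\setminus\{iy:|y|\ge1/4\},$$
and $\psi\le v(\cdot,\tau)$ on $\partial\mathcal O$ by (\ref{slits}). On $\ov D_1$ we have $\ell\le4|x|\le x^2/\ve+4\ve$, so (D) gives $\ell\le q+4\ve$. Hence $\psi\le q+5\ve$ by (\ref{Hbounds}), and (ii) follows from Lemma \ref{lemmacomp}(ii).

It remains to bound $b(0)$ from above. We may suppose that $r:=\min(b(0),K)$ is positive. On $\ov D_r$ we have $P\ge-r^2|x|$. So (i) and (D) give
$$H^0\ge\big(r-\tfrac32r^2-r^4\big)|x|\ge\frac{x^2}2,\qquad q\ge\min\Big(\frac{x^2}\ve,\frac{K|x|}2\Big)\ge\frac{x^2}2.$$
By (ii) with $\tau=0$, and (A), we get $v(\cdot,\sqrt\ve)\ge x^2/2-C\sqrt\ve$ on $\ov D_r$. Suppose that $r^2\ge6C\sqrt\ve$. Then Lemma \ref{lemmacomp}(iii), with $\gamma=1/6$, $\tau_1=\sqrt\ve/2$ and $\tau_2=\sqrt\ve$, gives $v(0,\sqrt\ve/2)=0$. This contradicts (C). Hence $r^2<6C\sqrt\ve$. For small $\ve$ this forces $r<K$, so $r=b(0)$ and (iii) follows.
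\end{proof}

The next lemma is the main step. It shows that our conditions are reproduced at a smaller scale with a smaller $\ve$, and it is here that the assumption $p>2$ is essential.

\begin{lemma}\label{keylemma}
Let $\theta>0$ be sufficiently small depending on $p$ and $K$. Assume \emph{(A)--(D)}, with $\ve$ sufficiently small depending on $p$, $K$ and $\theta$. With $\kappa=\kappa(0)$, define
$$\tilde v(z,\tau)=\frac{v(\theta z,\theta^{2+\sigma}\tau)}{\kappa\theta^3},\qquad\tilde q(z)=\frac{q(\theta z)}{\kappa\theta^3},\qquad\tilde\ve=\theta^{4\sigma}\ve.$$
Then $\tilde v$, $\tilde q$, $\tilde\ve$ satisfy \emph{(A)--(D)}. Moreover, the number $\tilde s$ associated to $\tilde v$ satisfies
\begin{equation}\label{speed}
\kappa\theta^{-\sigma}\tilde s\le s+Cs^\mu+C\theta^{-3-\sigma}\sqrt\ve.
\end{equation}
\end{lemma}

\begin{proof}
We take $\theta\le1/4$ with $2\theta^{2+\sigma}\le\eta$. Let $|z|\le\theta$ and $0\le\tau\le2\theta^{2+\sigma}$. Since $(2+\sigma)\mu=3+\sigma$, Lemma \ref{lemmaharmonic} and (\ref{chord}) give
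\[
\begin{split}
|v(z,\tau)-\kappa P(z)|\le{}&|v(z,\tau)-H^\tau(z)|+|b(\tau)|\,\theta+|\kappa(\tau)-\kappa|\,\theta^3+\theta^5\\
\le{}&C\big(\theta^{3+\sigma}+\ve^{1/4}\big).
\end{split}
\]
Choosing first $\theta$ and then $\ve$ small, we obtain
\begin{equation}\label{flat}
|\tilde v-P|\le C\big(\theta^\sigma+\theta^{-3}\ve^{1/4}\big)\le\eta,\quad\textrm{on }\ov D_1\times[0,2].
\end{equation}
The function $\tilde v(z,\cdot)$ is concave and nonincreasing on $[0,2]$. Its Lipschitz constant on $[0,1]$ is therefore at most $\tilde v(z,1)-\tilde v(z,2)\le2\eta$. The rest of (A), and (C), are unchanged by the scaling.

By the chain rule, (B) holds for $\tilde v$ with $\ve$ replaced by
$$\ve\,\theta^2\,(\kappa\theta^3)^p\,\theta^{-(2+\sigma)(p+2)}=\ve\,\kappa^p\,\theta^{p-2-\sigma(p+2)}.$$
By (\ref{exponents}), this is at most $\tilde\ve$ for small $\theta$.

We now check (D). The lower bound for $\tilde v(\cdot,0)$ is contained in (\ref{flat}). For the upper bound, $v(\cdot,0)\le H^0$ gives
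$$\tilde v(\cdot,0)\le P+2\big(\theta^{-2}b(0)+\theta^2\big)|x|\le\ell,$$
if $\theta$ and then $\ve$ are small. Finally, for small $\theta$ and $\ve\le K/2$,
$$\tilde q\ge\min\Big(\frac{x^2}{\kappa\theta\ve},\ \frac1\kappa\Big(P+\frac{K}{2\theta^2}|x|\Big)\Big)\ge\min\Big(\frac{x^2}{\tilde\ve},\ 4|x|\Big)\ge\min\Big(\frac{x^2}{\tilde\ve},\ \ell\Big),$$
where we used $4\sigma<1$, and $P\ge-|x|$ on $\ov D_1$.

For (\ref{speed}), put $\tau'=\eta\theta^{2+\sigma}$. From the definition of $\beta_r$,
$$\kappa\theta^2\eta\,\tilde s=\beta_{\theta/2}(v(\cdot,0))-\beta_{\theta/2}(v(\cdot,\tau')).$$
By Lemma \ref{lemmaharmonic} and (\ref{chord}), the right hand side is at most
$$b(0)-b(\tau')+C\theta^{-1}\big((s\tau')^\mu+\sqrt\ve\big)\le\eta\theta^{2+\sigma}s+C\theta^{2+\sigma}s^\mu+C\theta^{-1}\sqrt\ve.$$
Dividing by $\eta\theta^{2+\sigma}$ gives (\ref{speed}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplane}]
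Fix $\theta$ as in Lemma \ref{keylemma}, so small that $4\theta^\sigma(1+3^{\mu-1}C)\le1$ for the constant $C$ in (\ref{speed}). Then fix $\ve_0\le K/3$ so that the lemma applies for all $\ve\le\ve_0$. Applying it repeatedly, we get constants $\kappa_0,\kappa_1,\ldots\in[1/2,3/2]$ such that the functions
$$v_k(z,\tau)=\frac{v(\theta^kz,\theta^{(2+\sigma)k}\tau)}{\kappa_0\cdots\kappa_{k-1}\,\theta^{3k}},$$
with the correspondingly rescaled obstacles, satisfy (A)--(D) with $\ve_k=\theta^{4\sigma k}\ve$. Let $s_k$ be the number associated to $v_k$. Below, $C'$ denotes a constant independent of $k$.

By (\ref{speed}), the bound $s_k\le3$ and the choice of $\theta$, we have $s_{k+1}\le s_k/2+C'16^{-k}$. Hence $s_k\le C'2^{-k}$. Now put $M_k=\kappa_0\cdots\kappa_{k-1}\theta^{-\sigma k}$, and note that $M_k\sqrt{\ve_k}\le(2\theta^\sigma)^k\le2^{-k}$. Multiplying (\ref{speed}) by $M_k$ gives
$$M_{k+1}s_{k+1}\le\big(1+Cs_k^{\mu-1}\big)M_ks_k+C'2^{-k}.$$
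Since $\sum_ks_k^{\mu-1}<\infty$, the sequence $M_ks_k$ is bounded by some constant $S$.

Take $r_k=\theta^k/2$ and $h_k=\eta\theta^{(2+\sigma)k}$. Undoing the scaling, we find
$$\beta_{r_k}(v(\cdot,0))-\beta_{r_k}(v(\cdot,h_k))=\kappa_0\cdots\kappa_{k-1}\theta^{2k}\eta s_k=M_ks_kh_k\le Sh_k,$$
and, using (D) for $v_k$,
$$|\beta_{r_k}(v(\cdot,0))|=\kappa_0\cdots\kappa_{k-1}\theta^{2k}\,|\beta_{1/2}(v_k(\cdot,0))|\le C'(2\theta)^kr_k.$$
This is (\ref{finitespeed}).
\end{proof}

\section{Transformation to a problem in the plane}\label{sectiontrans}

In this section we show how conditions (A) and (B) arise from the complex Monge-Amp\`ere equation. Let $n\ge2$. Write points of $\CC^n$ as $\xi=(z,w)\in\CC\times\CC^{n-1}$, and let $\BB_r=\{|\xi|<r\}$.

Let $\chi$ be an even, real analytic, subharmonic function on $\CC$ with $0\le\chi\le1$ on $\ov D_1$. Define
\begin{equation}\label{domain}
\rho=|z|^2+e^{\chi(z)}|w|^2-1,\qquad\Omega=\{\rho<0\}.
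\end{equation}
The Levi form of $\rho$ on a vector $(X,Y)\in\CC\times\CC^{n-1}$ is
\begin{equation}\label{levi}
\big(1+e^\chi\chi_{z\bar z}|w|^2\big)|X|^2+e^\chi|Y+\chi_zXw|^2,
\end{equation}
so $\rho$ is strictly plurisubharmonic. On $\{\rho=0\}$, either $w\ne0$, or $w=0$ and $|z|=1$. In both cases $d\rho\neq0$. Hence $\Omega$ is strongly pseudoconvex with real analytic boundary. The map $(z,w)\mapsto(z,e^{\chi/2}w)$ is a diffeomorphism from $\Omega$ onto $\BB_1$, and
\begin{equation}\label{balls}
\BB_r\subset\Omega\subset\BB_1,\quad\textrm{for }r=\exp\big(-\tfrac12\sup\nolimits_{D_1}\chi\big)>\tfrac12.
\end{equation}

We say that a function on $\ov\Omega$ is \emph{symmetric} if it is invariant under unitary transformations of $w$, under $z\mapsto-z$, and under $\xi\mapsto\bar\xi$. These maps preserve $\rho$ and the operator $\det(u_{j\bar k})$.

Let $u\in C^2(\Omega)\cap C^1(\ov\Omega)$ be symmetric and plurisubharmonic, with $u=0$ on $\partial\Omega$. We assume that for a constant $\Lambda\ge1$,
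\begin{equation}\tag{H}
u\ge-1\ \textrm{ in }\Omega,\qquad u\le-\Lambda^{-1}\ \textrm{ in }\BB_{1/4},\qquad0<\det(u_{j\bar k})\le\Lambda|u|^p\ \textrm{ in }\Omega\cap\{|z|<1/8\}.
\end{equation}

From now on $|z|<1/8$. Set
$$\vp(z)=\chi(z)-\log(1-|z|^2)\ge0,\qquad t=\log|w|^2,$$
so that $\Omega$ is given by $t<-\vp(z)$. For $w\ne0$ write $u(z,w)=U(z,t)$. Computing at a point $w=(w_1,0,\ldots,0)$, we find $u_{w_1\bar w_1}=e^{-t}U_{tt}$ and
\begin{equation}\label{detU}
\det(u_{j\bar k})=e^{-(n-1)t}\,U_t^{n-2}\big(U_{z\bar z}U_{tt}-|U_{zt}|^2\big).
\end{equation}
By (H) we have $U_{tt}>0$. Since $U$ is bounded as $t\to-\infty$, also $U_t>0$ for $t\le-\vp(z)$. Define the even continuous function
$$a(z)=\frac1{U_t(z,-\vp(z))}.$$
On $\partial\Omega$ we have $\nabla u=u_\nu\nabla\rho/|\nabla\rho|$, and the $t$-derivative of $\rho$ there is $1-|z|^2$. Hence
\begin{equation}\label{normal}
u_\nu(z,w)=\frac{|\nabla\rho(z,w)|}{(1-|z|^2)\,a(z)}.
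\end{equation}

Now define the partial Legendre transform
\begin{equation}\label{legendre}
V(z,\tau)=\min_{t\le-\vp(z)}\big(\tau U(z,t)-t\big),\qquad(z,\tau)\in D_{1/8}\times(0,\infty).
\end{equation}

\begin{proposition}\label{proptrans}
Under the above assumptions, the following hold.
\begin{enumerate}
\item[(i)] The function $V$ is continuous. It is even and subharmonic in $z$, and is concave, nonincreasing and $1$-Lipschitz in $\tau$.
\item[(ii)] We have $V(z,\tau)\le\vp(z)$, with equality if and only if $\tau\le a(z)$. Moreover $0<a\le5\Lambda$.
\item[(iii)] On $\{\tau>a(z)\}$ the function $V$ is $C^2$, and
$$V_\tau<0,\qquad\Delta V\le4\Lambda\tau^{n+2}|V_\tau|^p|V_{\tau\tau}|.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $-1\le U\le0$, the minimum in (\ref{legendre}) is attained in $[-\vp-\tau,-\vp]$, and so $V$ is continuous. It is even because $u$ is symmetric. As a function of $\tau$, it is a minimum of affine functions with slopes in $[-1,0]$.

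Subharmonicity follows from Kiselman's minimum principle \cite{Ki}. This states that if $F(z,\zeta)$ is plurisubharmonic, bounded below and independent of $\operatorname{Im}\zeta$ on a pseudoconvex domain of the form $\{\re\zeta<-\vp(z)\}$, then $\inf_\zeta F$ is subharmonic. Our domain is pseudoconvex since $\vp$ is subharmonic, and we take $F=\tau u(z,e^{\zeta/2},0,\ldots,0)-\re\zeta$. This proves (i).

The function $t\mapsto\tau U-t$ is strictly convex. At $t=-\vp$ it has value $\vp$ and derivative $\tau/a-1$, which gives the first part of (ii). By (H) we have $U(z,-\log64)\le-\Lambda^{-1}$. By convexity, $U_t(z,-\vp)\ge(\Lambda\log64)^{-1}$, and so $a\le5\Lambda$.

For $\tau>a(z)$, the minimum is attained at the interior point $t=t(z,\tau)$ where $\tau U_t=1$. This point is a $C^1$ function of $(z,\tau)$, with
$$t_\tau=-\frac1{\tau^2U_{tt}},\qquad t_{\bar z}=-\frac{U_{\bar zt}}{U_{tt}}.$$
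Thus $V_\tau=U<0$ and $V_z=\tau U_z$ are $C^1$, and
$$V_{\tau\tau}=-\frac1{\tau^3U_{tt}},\qquad V_{z\bar z}=\frac\tau{U_{tt}}\big(U_{z\bar z}U_{tt}-|U_{zt}|^2\big).$$
Combining these with (\ref{detU}), we obtain
$$\Delta V=4\tau^{n+2}e^{(n-1)t}\det(u_{j\bar k})\,|V_{\tau\tau}|.$$
Since $t\le0$ and $|u|=|V_\tau|$, part (iii) follows from (H).
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{thmdirichlet}}\label{sectionlast}

In this section we choose $\chi$ so that a rescaling of $V$ satisfies the hypotheses of Theorem \ref{thmplane}. We can prescribe the obstacle, but we have no direct control of the solution. The following lemma supplies the missing lower bound in (D).

\begin{lemma}\label{lemmastart}
There is an absolute constant $\alpha_0>0$ such that if \emph{(A)}, \emph{(B)} and \emph{(C)} hold with $R=2$ and $\ve\le\alpha_0$, and $|q-P|\le\alpha_0$ on $\ov D_2$, then $v(\cdot,0)\ge P-\eta$ on $\ov D_1$.
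\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(v_j,q_j)$ with $\alpha_0$ replaced by $\alpha_j\to0$. The functions $f_j=v_j(\cdot,0)$ are subharmonic on $D_2$, with $f_j\le P+\alpha_j$ and $f_j(0)=0$. We apply the compactness theorem for subharmonic functions \cite[Theorems 3.2.12 and 3.2.13]{Ho}. A subsequence converges in $W^{1,1}_{\mathrm{loc}}(D_2)$ to an even subharmonic function $f\le P$, with $f(0)\ge\limsup f_j(0)=0$.

The function $P-f$ is nonnegative and superharmonic on $D_2^+$. If it is not identically zero, the Hopf lemma gives $P-f\ge c|x|$ near the origin for some $c>0$. The mean of $f$ over $\partial D_r$ is then at most $r^3-2cr/\pi$, which is negative for small $r$. This contradicts $f(0)\ge0$. Hence $f=P$.

After passing to a further subsequence, $f_j\to P$ in $W^{1,1}(\partial D_r)$ for almost every $r\in(1,2)$. Fix such an $r$. The convergence on $\partial D_r$ is then uniform. Lemma \ref{lemmacomp}(ii), applied on $D_r$ to the subharmonic function $P$, gives $P\le f_j+o(1)$ uniformly on $D_r$. This contradicts the choice of $v_j$.
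\end{proof}

Fix $K=\min(\eta,\alpha_0/4)$. The function $\ell=P+K|x|$ is subharmonic on $\CC$, since its Laplacian is the measure $2(K+3y^2)\,dy$ on the axis. Choose $L>0$ so large that $L\log(|z|/8)$ is less than $\ell$ on $\ov D_7$ and greater than $\ell$ near $\partial D_9$. Define
$$g(z)=\begin{cases}\max\big(\ell(z),\,L\log(|z|/8)\big),&|z|<9,\\ L\log(|z|/8),&|z|\ge9.\end{cases}$$
Then $g$ is even, subharmonic, Lipschitz and bounded below. It has logarithmic growth and equals $\ell$ on $D_7$. For small $\delta>0$, let $G_\delta(z)=(\pi\delta^2)^{-1}e^{-|z|^2/\delta^2}$ and put
\begin{equation}\label{chi}
g_\delta=g*G_\delta,\qquad\chi(z)=\sqrt\delta\,\big(g_\delta(z/\delta)-\inf g\big).
\end{equation}
The function $\chi$ is even, real analytic and subharmonic, and
\begin{equation}\label{chismall}
0\le\chi\le C\sqrt\delta\log(1/\delta),\quad\textrm{on }\ov D_1.
\end{equation}
Here and below, constants are independent of $\delta$. Write $\Omega_\delta$ for the domain (\ref{domain}) defined by this $\chi$.

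\begin{lemma}\label{lemmaobstacle}
Let $\ve>0$. For all sufficiently small $\delta$ there is an even harmonic function $f_\delta$ on $\CC$ such that $q_\delta=g_\delta-f_\delta$ vanishes on $\{x=0\}$ and satisfies
$$|q_\delta-\ell|\le C_1\delta\ \textrm{ on }\ov D_2,\qquad q_\delta\ge\min\big(x^2/\ve,\ \ell-\ve|x|\big)\ \textrm{ on }\ov D_1,$$
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $g-\ell$ vanishes on $D_7$ and has cubic growth, so $(g-\ell)*G_\delta$ extends to an entire function of $(x,y)\in\CC^2$. For complex $x,y$ with $|x|^2+|y|^2\le9$, and $z'=x'+iy'$ with $x',y'$ real and $|z'|\ge7$, we have
$$\re\big((x-x')^2+(y-y')^2\big)\ge(|z'|-3)^2-9\ge|z'|^2/7.$$
Hence $(g-\ell)*G_\delta=O(e^{-1/\delta^2})$ on this complex ball. On the axis, a direct computation gives
$$(\ell*G_\delta)(iy)=\frac\delta{\sqrt\pi}\Big(K+3y^2+\frac{\delta^2}2\Big).$$
Therefore $F(y):=g_\delta(iy)$ extends from $y\in\mathbb{R}$ to an even entire function with real coefficients, and $|F(y)|\le C\delta$ for complex $|y|\le3$. Define $f_\delta(z)=\re F(-iz)$. Then $f_\delta$ is even and harmonic, and $q_\delta$ vanishes on the axis. Since $|g_\delta-g|\le C\delta$, we get $|q_\delta-\ell|\le C_1\delta$ on $\ov D_2$.

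If $|x|\ge C_1\delta/\ve$, this already gives $q_\delta\ge\ell-\ve|x|$. For the remaining points, note that $\partial_x^2\ell$ is the sum of $-6|x|$ and the measure $2(K+3y^2)\,dy$ on the axis. The second derivatives of $f_\delta$ and of $(g-\ell)*G_\delta$ are bounded on $\ov D_1$ by the Cauchy estimates. Hence
$$\partial_x^2q_\delta\ge\frac{2K}{\sqrt\pi\,\delta}\,e^{-x^2/\delta^2}-C,\quad\textrm{on }\ov D_1.$$
For small $\delta$, the right hand side is at least $2/\ve$ whenever $|x|\le C_1\delta/\ve$. Both $q_\delta$ and $\partial_xq_\delta$ vanish on the axis, so $q_\delta\ge x^2/\ve$ at these points.
\end{proof}

Both of our theorems follow from the next statement.

\begin{proposition}\label{propmain}
Let $n\ge2$, $p>2$ and $\Lambda\ge1$, and let $\delta$ be sufficiently small depending only on these. Suppose that $u\in C^2(\Omega_\delta)\cap C^1(\ov\Omega_\delta)$ is symmetric and plurisubharmonic, vanishes on $\partial\Omega_\delta$, and satisfies \emph{(H)}. Then $u_\nu$ is not differentiable at any point of the sphere $\partial\Omega_\delta\cap\{z=0\}$.
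\end{proposition}

\begin{proof}
By (\ref{normal}), it suffices to show that $a$ is not differentiable at $0$. Let $\ve=\min(\ve_0,\alpha_0/2)$, with $\ve_0$ from Theorem \ref{thmplane}. On $\ov D_2$ consider the even harmonic function
$$\hat f=f_\delta-\inf g-\delta^{-1/2}\log|1+\delta^2z^2|,$$
and define, for $\tau>-a(0)/\sqrt\delta$,
$$v(z,\tau)=\delta^{-1/2}\,V\big(\delta z,\,a(0)+\sqrt\delta\,\tau\big)-\hat f(z),\qquad q(z)=\delta^{-1/2}\vp(\delta z)-\hat f(z).$$
By (\ref{chi}),
$$q=q_\delta+\delta^{-1/2}\log\frac{|1+\delta^2z^2|}{1-\delta^2|z|^2}.$$
The last term is nonnegative, vanishes on the axis, and is $O(\delta^{3/2})$ on $\ov D_2$. So by Lemma \ref{lemmaobstacle}, for small $\delta$ the function $q$ vanishes on the axis, satisfies the inequality for $q$ in (D), and has $|q-\ell|\le\ve$ on $\ov D_2$.

Parts (i) and (ii) of Proposition \ref{proptrans} now give (A) and (C) with $R=2$. Since $v_\tau=V_\tau$, $v_{\tau\tau}=\delta^{1/2}V_{\tau\tau}$ and $\Delta v=\delta^{3/2}\Delta V$, part (iii) gives
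$$\Delta v\le4\Lambda(5\Lambda+1)^{n+2}\,\delta\,|v_\tau|^p|v_{\tau\tau}|,\quad\textrm{on }\{v<q\}\cap\{\tau\le1\}.$$
Thus (B) holds for small $\delta$. We have $|q-P|\le2K+\ve\le\alpha_0$ on $\ov D_2$, so Lemma \ref{lemmastart} gives $v(\cdot,0)\ge P-\eta$ on $\ov D_1$. Together with $v\le q\le\ell+\ve$, this completes (D). Hence Theorem \ref{thmplane} applies. Let $r_k$, $h_k$ and $S$ be as in (\ref{finitespeed}).

Suppose that $a$ is differentiable at $0$. Its gradient there vanishes, because $a$ is even. So there are positive numbers $e_k=o(r_k)$ with $a(\delta z)\ge a(0)-\sqrt\delta\,e_k$ on $\ov D_{r_k}$. By Proposition \ref{proptrans}(ii), for large $k$,
$$v(\cdot,-e_k)=q,\quad\textrm{on }\ov D_{r_k}.$$
The function $\tau\mapsto\beta_{r_k}(v(\cdot,\tau))$ is concave on $[-e_k,h_k]$. Therefore (\ref{finitespeed}) yields
$$\beta_{r_k}(q)=\beta_{r_k}(v(\cdot,-e_k))\le\beta_{r_k}(v(\cdot,0))+Se_k=o(r_k).$$
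On the other hand, (D) implies $q\ge x^2$ near the origin, so that $\beta_{r_k}(q)\ge8r_k/(3\pi)$ for large $k$. This is a contradiction.
\end{proof}

It remains to verify (H) with a constant $\Lambda$ that does not depend on $\delta$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $(\lambda,u)$ solve (\ref{eigen}) on $\Omega=\Omega_\delta$. By the results of \cite{BZ,CLM} recalled in the introduction, $u$ lies in $C^\infty(\Omega)\cap C^1(\ov\Omega)$ and is unique. Uniqueness implies that $u$ is symmetric.

We first show that $\lambda\le16$. Put $\psi=1/4-|\xi|^2$. By (\ref{balls}) we have $\ov\BB_{1/2}\subset\Omega$, and the function $\psi^2/|u|$ attains its maximum $M>0$ over $\ov\BB_{1/2}$ at an interior point. There $Mu+\psi^2$ has a local maximum, equal to zero, so as Hermitian matrices
$$0\le M(u_{j\bar k})\le2\psi I-2(\bar\xi_j\xi_k)\le2\psi I.$$
The first two inequalities force $\psi\ge|\xi|^2$, that is, $\psi\ge1/8$. Taking determinants gives $\lambda\psi^2=\lambda M|u|\le2\psi$. Hence $\lambda\le16$.

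Next we bound $u$ from above on $\BB_{1/4}$. We use an argument of Cheng and Yau (see \cite{Bl}). At points where the real Hessian $D^2u$ is nonnegative, we have $\det D^2u\le4^n\det(u_{j\bar k})^2$. Since $\Omega\subset\BB_1$, the Alexandrov maximum principle \cite[Lemma 9.2]{GT} gives
$$1=\sup_\Omega|u|^{2n}\le C_n\int_{\{D^2u\ge0\}}\det D^2u\le C_n4^n16^{2n}\int_\Omega|u|^{2n}.$$
As $|u|\le1$, it follows that $\int_\Omega|u|\ge c_0$ for a constant $c_0=c_0(n)>0$. Choose $r=r(n)\in(3/4,1)$ so that $\BB_1\setminus\BB_r$ has volume at most $c_0/2$. By (\ref{balls}) and (\ref{chismall}), we have $\ov\BB_r\subset\Omega$ for small $\delta$. The mean of $u$ over $\BB_r$ is then at most $-c_1$, for some $c_1=c_1(n)>0$. Since $u$ is subharmonic, the same bound holds for its mean over $\BB_{1/4}$. For $\xi\in\BB_{1/4}$, the ball of radius $1/2$ about $\xi$ lies in $\Omega$ and contains $\BB_{1/4}$. As $u\le0$, the mean value inequality gives
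$$u(\xi)\le-4^{-n}c_1.$$

Thus for all small $\delta$, condition (H) holds with $p=n$ and $\Lambda=\max(16^n,4^n/c_1)$. Since $n>2$, Proposition \ref{propmain} applies. For small $\delta$, the function $u_\nu$ is not differentiable at any point of the $(2n-3)$-sphere $\partial\Omega\cap\{z=0\}$. In particular $u\notin C^2(\ov\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdirichlet}]
Take $\Omega=\Omega_\delta$ and $\rho$ as in (\ref{domain}), and suppose that $u\in C^2(\ov\Omega)$ is a plurisubharmonic solution of (\ref{dirichlet}). We use the comparison principle \cite{BT}: if $u_1,u_2$ are plurisubharmonic and $C^2$ on the closure of a bounded domain, with $\det((u_1)_{j\bar k})\ge\det((u_2)_{j\bar k})$ inside and $u_1\le u_2$ on the boundary, then $u_1\le u_2$. In particular $u$ is unique, and hence symmetric.

By (\ref{levi}) we have $\det(\rho_{j\bar k})\ge1\ge|\rho|^p$ in $\Omega$, so $u\ge\rho\ge-1$. On $\BB_{1/2}$ we have $|\rho|\ge1-e/4>1/4$, so $u\le4^{-p/n}(|\xi|^2-1/4)$ there. Hence $u\le-c$ on $\BB_{1/4}$, where $c=\frac3{16}4^{-p/n}$.

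Now let $(z,w)\in\Omega$ with $|z|<1/8$. If $|w|\le1/8$, then $|u|\ge c\ge c|\rho|$. If $|w|>1/8$, then the convexity of $U$ in $t$ on $[-\log64,-\vp]$ gives
$$|u|\ge\frac c5\,(-\vp-t)\ge\frac c5\,(1-|z|^2)(1-e^{t+\vp})=\frac c5\,|\rho|.$$
Therefore (H) holds with $\Lambda=(5/c)^p$. For small $\delta$, Proposition \ref{propmain} shows that $u_\nu$ is not differentiable on $\partial\Omega\cap\{z=0\}$. This contradicts $u\in C^2(\ov\Omega)$.
\end{proof}

\end{document}
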